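\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}

\title[Random counters and the Erd\H{o}s similarity problem]
{A short proof of nonuniversality for null sequences with adjacent
ratios bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 28A75}
\keywords{Erd\H{o}s similarity conjecture, affine copy, null sequence,
random set, Markov chain}

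\begin{document}

\begin{abstract}
Jiang and Xi proved that if a positive null sequence satisfies
$\liminf a_{n+1}/a_n>0$, then all its affine copies are avoided by
compact subsets of $[0,1]$ of measure arbitrarily close to one. We give
a short, self-contained proof. The auxiliary tree and the index windows
of the earlier proofs are replaced by one rule: each $Q$-adic interval
inherits a counter from its parent, and a counter equal to $h$ drops by
one with probability $2^{-h}$. The construction also handles countable
families of sequences and their nonconstant analytic images.
\end{abstract}

\maketitle

\section{Introduction}

Write $m$ for Lebesgue measure. By an \emph{affine copy} of
$A\subset\R$ we mean a set $x+sA$ with $x\in\R$ and $s\ne0$. One calls
$A$ \emph{measure universal} when such a copy can be found inside each
measurable set of positive measure. Finite sets have this property, by
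the Lebesgue density theorem, and Erd\H{o}s~\cite{Erdos} conjectured
that no other sets do. The history of the conjecture is surveyed by
Jung, Lai and Mooroogen~\cite{JLM}.

Our purpose is to give a short proof of the following theorem of Jiang
and Xi~\cite[Theorem~1.1]{JX}.

\begin{theorem}\label{thm:main}
Suppose that the positive numbers $a_n$ tend to zero and satisfy
\begin{equation}\label{eq:hyp}
 \liminf_{n\to\infty}\frac{a_{n+1}}{a_n}>0.
\end{equation}
Then, given $\eta\in(0,1)$, one can find a compact set $E\subset[0,1]$
with $m(E)>1-\eta$ which contains no affine copy of $\{a_n:n\ge1\}$.
\end{theorem}

As in~\cite{JX}, the sequence is not required to be monotone.

The case of decreasing sequences with $a_{n+1}/a_n\to1$ goes back to
Falconer~\cite{Falconer} and Eigen~\cite{Eigen}.
Kolountzakis~\cite{Kolountzakis} and Chleb\'ik~\cite{Chlebik} removed
random intervals to treat sets having large finite subsets whose
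relative gaps are not exponentially small. Geometric sequences just
fail this condition. Bourgain~\cite{Bourgain} settled sums of three
infinite sets, and certain sums of two sets are treated
in~\cite{MIKRY,MY}. Yavicoli~\cite{Yavicoli} settled perfect sets. In the
opposite direction, Feng, Lai and Xiong~\cite{FLX} showed that no set of
positive measure avoids all bi-Lipschitz images of a geometric sequence.

The sequence $2^{-n}$, and then every sequence $q^n$ with $0<q<1$, was
treated in two manuscripts of OpenAI~\cite{OAdyadic,OAgeometric}.
Iosevich and Yavicoli~\cite{IY} have written an exposition of that proof,
and Jiang and Xi obtained Theorem~\ref{thm:main} by adapting it. The
argument routes points through an auxiliary ordered tree. The edges
carry grids, random selector tables, and windows of indices, with
recursively defined lengths and with gaps between them. One must then
discard unstable centers, check that translated points are routed
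correctly, and prove independence by two successive conditionings.

We keep the underlying idea of~\cite{OAdyadic,OAgeometric}. A random
rule assigns to each point one biased coin, which decides whether the
point is removed. The rule has many stages, so that near a typical
center some stage offers many independent tests, each needing little
precision in the dilation. What is new here is the rule. It is a
pure-death Markov chain run along the $Q$-adic intervals, an instance of
a tree-indexed chain in the sense of~\cite{BP}. It needs none of the
apparatus listed above, and the tests are independent because they take
place in disjoint intervals. The key property of the chain,
Lemma~\ref{lem:chain}, was suggested by the law of the iterated logarithm
for Brownian sojourn times of Ciesielski and Taylor~\cite{CT}.
Discretizing the dilation and deleting the exceptional centers are
devices from~\cite{Kolountzakis,Chlebik}. No result from these papers is
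used in the proof.

\subsection{Outline of the proof}
Pick terms $b_j$ of the sequence comparable to $Q^{-j}$. We want holes of
small total length $\tau$ which meet $\{x+tb_j\}_j$ for most $x$ and all
$t\in[1,2]$. If, for each $j$, we test $x+tb_j$ only against holes of
length at least $Q^{-j-r}$, then it is enough to consider $Q^r$ values of
$t$. A union bound therefore succeeds if we have $Mr$ independent tests,
each with success probability comparable to $\tau$, and $M$ is large.

Subdivide $[0,1)$ repeatedly, lowering a counter from $h$ to $h-1$ with
probability $2^{-h}$ at each step. An interval whose counter reaches zero
becomes a hole with probability $\tau$. From the value $h$, the countdown
usually ends within $r=2^{h+2}$ steps. But if the initial value is large,
then along the intervals containing $x$ the counter is likely to stall at
\emph{some} value $h$ for $M2^{h+2}$ steps. The points $x+tb_j$ which
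split off from $x$ during this stall provide the tests.

\section{Selection of terms and reduction to bounded dilations}

The hypothesis provides a term at every scale $Q^{-j}$. The selection is
a variant of the one in~\cite[Lemma~2.1]{JX}.

\begin{lemma}\label{lem:terms}
Let $(a_n)$ be as in Theorem~\ref{thm:main}. There are an even integer
$Q>4$ and an integer $j_0\ge0$ such that, for each $j\ge j_0$, some term
$b_j$ of the sequence satisfies
\begin{equation}\label{eq:terms}
 Q^{-j-1}\le b_j\le\tfrac14Q^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
Take an even $Q>4$ and an index $N$ with $a_{n+1}\ge4a_n/Q$ for all
$n\ge N$, and take $j_0$ with $Q^{-j_0}<a_N$. Let $b_j$ be the first of
$a_{N+1},a_{N+2},\ldots$ that is at most $Q^{-j}/4$. Its predecessor
exceeds $Q^{-j}/4$, so $b_j\ge Q^{-j-1}$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $(a_n)$ be as in Theorem~\ref{thm:main}, and let $\tau\in(0,1)$. There
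is a Borel set $F\subset[0,1)$ with $m(F)\ge1-5\tau$ such that
\begin{equation}\label{eq:local}
 \forall x\in F\ \forall t\in[1,2]\ \exists n\ge1:\qquad x+ta_n\notin F.
\end{equation}
\end{proposition}

The proof occupies Sections~\ref{sec:counters} and~\ref{sec:tests}.
The theorem follows from it by a countable intersection.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Proposition~\ref{prop:local}]
For $k\in\Z$, apply the proposition to $(2^ka_n)$ to get a set $F_k$,
choosing the values of $\tau$ so that $\sum_k(1-m(F_k))<\eta/2$. By inner
regularity, there is a compact set
\[
 E\subset\bigcap_{k\in\Z}\bigl(F_k\cap(1-F_k)\bigr)
 \qquad\text{with}\qquad m(E)>1-\eta.
\]
Suppose that $s\ne0$ and $x+sa_n\in E$ for all $n$. Then $x\in E$, since
$E$ is closed. Write $|s|=2^kt$ with $t\in[1,2]$. If $s>0$, then $F_k$
contains $x$ and all the points $x+t2^ka_n$. If $s<0$, it contains $1-x$
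and all the points $1-x+t2^ka_n$. Either case contradicts the choice of
$F_k$.
\end{proof}

\section{Cells and random counters}\label{sec:counters}

Fix $\tau\in(0,1)$, and let $Q$, $j_0$, $b_j$ be as in
Lemma~\ref{lem:terms}. Choose positive integers $M$, and then $d$, with
\begin{equation}\label{eq:parameters}
 Q(1-\tau/4)^M\le\tau,\qquad (1-4^{-4M})^d\le\tau.
\end{equation}
Put $r_h=2^{h+2}$ for $1\le h\le d$.

\subsection{The holes}
A \emph{cell of level} $j\ge j_0$ is an interval
$[iQ^{-j},(i+1)Q^{-j})\subset[0,1)$ with $i\in\Z$. If $j>j_0$, its
\emph{parent} is the cell of level $j-1$ containing it. For $x\in[0,1)$,
let $I_j(x)$ be the cell of level $j$ containing $x$.

Give each cell $I$ two labels $U_I,V_I$, all labels being independent and
uniform on $[0,1]$. Every cell of level $j_0$ has \emph{counter}
$c(I)=d$. If the parent of $I$ has counter $h$, set
\[
 c(I)=\begin{cases}
 h-1&\text{if $h\ge1$ and $U_I\le2^{-h}$},\\
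 h&\text{otherwise}.
 \end{cases}
\]
The maximal cells with counter zero are called \emph{terminal}. A
terminal cell $I$ is a \emph{hole} if $V_I\le\tau$. Let $H$ be the union of
the intervals $3I$ over all holes $I$, where $3I$ is concentric with $I$
and three times as long. Terminal cells are pairwise disjoint and are
determined by the labels $U$ alone. Hence
\begin{equation}\label{eq:holes}
 \EE\,m(H)\le3\tau.
\end{equation}

\subsection{The counters along one point}
For fixed $x$, the counters $c(I_j(x))$, $j\ge j_0$, form a Markov chain
whose law does not depend on $x$. Let $T_h=T_h(x)$ be the number of levels
at which it takes the value $h$. The variables $T_1,\ldots,T_d$ are
independent and geometric:
\[
 \PP(T_h>k)=(1-2^{-h})^k\quad(k=0,1,\ldots),\qquad \EE T_h=2^h.
\]
The time needed by this chain to go from $h$ to zero has the law of
$T_1+\cdots+T_h$.

\begin{lemma}\label{lem:chain}
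We have
\begin{gather}
 \PP(T_1+\cdots+T_h\le r_h)\ge\tfrac12\qquad(1\le h\le d),
 \label{eq:quick}\\
 \PP(T_h>Mr_h\text{ for some }h)\ge1-\tau.\label{eq:stall}
\end{gather}
\end{lemma}

\begin{proof}
The sum in~\eqref{eq:quick} has mean less than $2^{h+1}=r_h/2$, so
Markov's inequality applies. Since $(1-p)^{1/p}\ge1/4$ for $0<p\le1/2$,
each of the $d$ independent events $T_h>Mr_h$ has probability at least
$4^{-4M}$. Now~\eqref{eq:stall} follows from~\eqref{eq:parameters}.
\end{proof}

\section{Independent tests and all dilations}\label{sec:tests}

For $1\le h\le d$, consider the finite set of dilations
\[
 \cD_h=\{1+iQ^{-r_h}:i=0,\ldots,Q^{r_h}-1\}.
\]
Let $G$ be the set of centers $x\in[0,1)$ such that, for at least one $h$,
\begin{equation}\label{eq:good}
 \forall t\in\cD_h\ \exists j\ge j_0:\qquad
 x+tb_j\text{ lies in a hole of level at most }j+r_h.
\end{equation}
All quantifiers range over countable sets, so this condition is jointly
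Borel in $x$ and the labels.

\begin{lemma}\label{lem:good}
We have $\EE\,m(G)\ge1-2\tau$.
\end{lemma}

\begin{proof}
Write $T(x)=(T_1(x),\ldots,T_d(x))$. Fix a possible value $\xi$ of this
vector with $\xi_h>Mr_h$ for some $h$. Take the least such $h$, and put
$r=r_h$. On the event $T(x)=\xi$, all the counters $c(I_j(x))$ are known.
Let $W$ consist of the first $Mr$ levels at which they equal $h$. Note
that $h$, $W$ and $\PP(T(x)=\xi)$ depend on $\xi$ but not on $x$. Put
\[
 W_x=\{j\in W:x\text{ lies in the left half of }I_j(x)\},
\]
where the left half excludes the midpoint.

Fix $x\in[0,1)$ and $t\in\cD_h$, and condition on $T(x)=\xi$. This event
involves only labels of cells containing $x$. By~\eqref{eq:terms}, we
have $Q^{-j-1}\le tb_j\le Q^{-j}/2$. So for $j\in W_x$, the point $x+tb_j$
lies in a cell $J_j$ of level $j+1$ with
\[
 J_j\subset I_j(x)\setminus I_{j+1}(x).
\]
The cells $J_j$ are pairwise disjoint, none contains $x$, and the parent
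of each has counter $h$. The event
\[
 x+tb_j\text{ lies in a hole of level at most }j+r
\]
is therefore decided by the labels of $J_j$ and its subcells, which are
unaffected by the conditioning. Thus these events, for $j\in W_x$, are
conditionally independent. Each has conditional probability at least
$\tau/2$. Indeed, the chain along $x+tb_j$ starts from $h$ at level $j$,
reaches zero by level $j+r$ with probability at least $1/2$
by~\eqref{eq:quick}, and then produces a hole with probability $\tau$.
Summing the probability that they all fail over $t\in\cD_h$, we get
\[
 \PP\bigl(x\notin G\mid T(x)=\xi\bigr)\le Q^r(1-\tau/2)^{\#W_x}.
\]

Now integrate in $x$. Since $Q$ is even, a level $j\in W$ belongs to $W_x$
exactly when the $(j+1)$st digit of $x$ in base $Q$ is less than $Q/2$.
Under Lebesgue measure these $Mr$ events are independent, each of
probability $1/2$. By~\eqref{eq:parameters},
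\[
 \int_0^1\PP\bigl(x\notin G\mid T(x)=\xi\bigr)\,dx
 \le Q^r(1-\tau/4)^{Mr}\le\tau^r\le\tau.
\]
Multiply by the probability of $\xi$ and sum over the values considered.
The other values have total probability at most $\tau$,
by~\eqref{eq:stall}. Hence $\int_0^1\PP(x\notin G)\,dx\le2\tau$, and
Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By~\eqref{eq:holes} and Lemma~\ref{lem:good}, we can fix the labels so
that $F=G\setminus H$ has measure at least $1-5\tau$. Let $x\in F$ and
$t\in[1,2]$. Take $h$ satisfying~\eqref{eq:good}, and $t'\in\cD_h$ with
$|t-t'|\le Q^{-r_h}$. For some $j$, the point $x+t'b_j$ lies in a hole
$I$ of length at least $Q^{-j-r_h}$. Since
\begin{equation}\label{eq:margin}
 |(x+tb_j)-(x+t'b_j)|\le\tfrac14Q^{-j-r_h},
\end{equation}
we have $x+tb_j\in3I\subset H$. As $b_j$ is one of the $a_n$, this
gives~\eqref{eq:local}.
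\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Consequences and limits of the method}

The room left in~\eqref{eq:margin} absorbs small nonlinear errors. For
affine $f$, the next statement is~\cite[Corollary~6.1]{JX}. For general
$f$, it answers a question of Burgin and Yip~\cite[Question~1.2]{BY} in
the case of sequences satisfying~\eqref{eq:hyp}.

\begin{corollary}\label{cor:analytic}
Let countably many sequences as in Theorem~\ref{thm:main} be given, and
let $\eta\in(0,1)$. Some compact set $E\subset[0,1]$ with $m(E)>1-\eta$ has
the following property. If $(a_n)$ is one of the sequences and $f$ is
real analytic and nonconstant on an open interval containing $0$, then
$E$ omits infinitely many distinct values $f(a_n)$.
\end{corollary}

\begin{proof}
Given $\gamma>0$, we can choose $F$ in Proposition~\ref{prop:local} so that
no $x\in F$, $t\in[1,2]$ and points $y_n\in F$ satisfy
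\begin{equation}\label{eq:perturbed}
 |y_n-x-ta_n|\le a_n^{1+\gamma}\qquad\text{for all }n.
\end{equation}
Indeed, $d$ does not depend on $j_0$, so we may increase $j_0$ until
$\gamma j_0\ge r_d$. Then $b_j^{1+\gamma}\le Q^{-j-r_d}/4$. If $b_j=a_n$,
replacing $x+tb_j$ by $y_n$ at most doubles the bound
in~\eqref{eq:margin}, and so $y_n\in3I\subset H$.

Apply this, with $\gamma=1/(2p)$, to $(2^ka_n^p)_{n\ge N}$ for each given
sequence and all integers $k\in\Z$ and $p,N\ge1$. Arrange that the numbers
$1-m(F)$ have sum less than $\eta/2$. Let $E$ be a compact set with
$m(E)>1-\eta$ contained in all the resulting sets $F$ and $1-F$.

Write $f(u)=x\pm2^ktu^p+O(|u|^{p+1})$ with $t\in[1,2]$ and $p\ge1$. For
large $n$, the error term at $u=a_n$ is at most $(2^ka_n^p)^{1+1/(2p)}$. If
$f(a_n)\in E$ for all large $n$, then $x\in E$. For large $N$, either the
points $f(a_n)$ with center $x$, or the points $1-f(a_n)$ with center
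$1-x$, then satisfy~\eqref{eq:perturbed} for the sequence
$(2^ka_n^p)_{n\ge N}$, which is impossible. So $f(a_n)\notin E$ for
infinitely many $n$. These indices give infinitely many values, since
$f(a_n)\to x$ and $f(a_n)\ne x$ for large $n$.
\end{proof}

Condition~\eqref{eq:hyp} enters only through Lemma~\ref{lem:terms}, which
turns a stall of $Mr$ levels into $Mr$ terms of the sequence. When
$a_{n+1}/a_n\to0$, a block of $L$ levels in a fixed base contains only
$o(L)$ terms, and the estimate in Lemma~\ref{lem:good} no longer
overcomes the factor $Q^r$. We make no claim about such sequences.

\end{document}
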